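\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\lb}{\lambda^\bullet}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Unitary representations via alcoves]{A short proof of the classification of unitary representations of cyclotomic rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Griffeth's classification of the diagonalizable and the unitary irreducible modules in category $\OO_c$ for the rational Cherednik algebra of type $G(r,1,n)$. The weights of a diagonalizable module are the alcoves of a convex polyhedron. A multiplicity one estimate and the non-degeneracy of the contravariant form force the intertwining operators to vanish at its boundary, and the blocking sequences that govern unitarity are paths in the graph of its defining inequalities. We also correct the criterion in the degenerate case $c_0=0$.
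\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Our aim is to give a simpler proof of the two main theorems of Griffeth's paper \cite{Gri3}. They determine which irreducible modules $L_c(\lb)$ for the rational Cherednik algebra of $G(r,1,n)$ are diagonalizable for the Dunkl-Opdam subalgebra $\ttt$, and which are unitary.

The proof in \cite{Gri3} starts from the action of intertwiners on generic Jack polynomials and the norm formulas of \cite{Gri2}. It then establishes a new presentation of the algebra, uses this to build a candidate for $L_c(\lb)$, classifies the ``near folds'' that obstruct the construction, and finally produces vectors of negative norm by an algorithm on tableaux. We use none of these steps. We work inside $L_c(\lb)$ at a fixed parameter, and rely on two observations. The first is that a weight just outside the expected set of weights has multiplicity at most one (Lemmas \ref{insertion} and \ref{key}). The contravariant form then forces the intertwiner leading to it to vanish, so no module has to be constructed. The second is that the expected weights are the alcoves of a polyhedron defined by bounds on differences of coordinates. Unitarity asks that certain hyperplanes miss this polyhedron, and that is a shortest path problem (Lemma \ref{paths}).

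\subsection{} \label{notation} Here is the notation for the two theorems; the algebraic objects are defined in Section \ref{background}. The parameter is a list $c=(c_0,d_0,\dots,d_{r-1})$ of real numbers with $\sum d_j=0$, and we put $\kappa=rc_0$. Let $\lb=(\lambda^0,\dots,\lambda^{r-1})$ be an $r$-partition of $n \geq 1$. The indices of $d_j$ and $\lambda^j$ are read modulo $r$. A box $b$ in row $p$ and column $q$ of $\lambda^j$ has
$$\beta(b)=j, \qquad \ct(b)=q-p, \qquad c(b)=d_j+\kappa\, \ct(b).$$
We write $b \leq b'$ if the two boxes are in the same component and $b$ is weakly above and weakly to the left of $b'$. The maximal boxes are called \emph{removable}. An addable box of $\lambda^j$ is \emph{outside} if no box of $\lambda^j$ has the same content.

Let $k_c(b)$ be the least integer $k>0$ such that $c(b)-k=c(b')$ for a box $b'$ of $\lambda^{\beta(b)-k}$. Let $l_c(b)$ be the least integer $l>0$ such that $c(b)-l=c(b')$ for an outside addable box $b'$ of $\lambda^{\beta(b)-l}$. The minimum of the empty set is $\infty$.

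Let $\Gamma$ consist of the pairs $(P,Q)$ of a bijection $P:\lb \to \{1,\dots,n\}$ and a function $Q:\lb \to \ZZ_{\geq 0}$ such that $b<b'$ implies $Q(b) \leq Q(b')$, with $P(b)>P(b')$ in case of equality. The subset $\Gamma_c$ is cut out by the following conditions, for all integers $k>0$:
\begin{enumerate}
\item[(i)] if $c(b)-d_{\beta(b)-k}=k$, then $Q(b)<k$;
\item[(ii)] if $\beta(b)-\beta(b') \equiv k \pmod r$ and $c(b)-c(b') \pm \kappa=k$, then $Q(b) \leq Q(b')+k$, with $P(b)>P(b')$ in case of equality.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{Gri3}}] \label{diag thm}
If $c_0=0$ then $L_c(\lb)$ is diagonalizable. If $c_0 \neq 0$, it is diagonalizable exactly when
\begin{equation} \label{D} \tag{D}
l_c(b)<k_c(b) \quad \text{for every removable box $b$ with $k_c(b)<\infty$,}
\end{equation}
and then the Specht-valued Jack polynomials $f_{P,Q}$ with $(P,Q) \in \Gamma_c$ are defined at $c$ and give a basis of $L_c(\lb)$.
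\end{theorem}

Let $m_{ij} \in \{1,\dots,r\}$ be congruent to $i-j$ modulo $r$, and abbreviate $m(b,j)=m_{\beta(b),j}$ and $m(b,b')=m_{\beta(b),\beta(b')}$. A \emph{blocking sequence for $(b,j)$} is a list $B=(b_1,\dots,b_{2q+1},\ell)$ of boxes and a residue $\ell$, where $q \geq 0$, $b \leq b_1$, $b_{2p} \leq b_{2p+1}$ for $1 \leq p \leq q$, and
$$m(b_{2q+1},\ell)+\sum_{p=1}^q m(b_{2p-1},b_{2p}) \leq m(b,j).$$
We write $c \in L_B$ if $c(b_{2q+1})-d_\ell=m(b_{2q+1},\ell)$ and, for some choice of signs,
\begin{equation} \label{LB}
c(b_{2p-1})-c(b_{2p}) \pm \kappa=m(b_{2p-1},b_{2p}) \quad \text{for $1 \leq p \leq q$.}
\end{equation}
A \emph{blocking sequence for $(b,b')$} is of one of two kinds. The first kind is a blocking sequence for $(b,\beta(b'))$. The second is a list $B=(b_1,\dots,b_{2q})$, where $q \geq 1$, $b \leq b_1$, $b_{2p} \leq b_{2p+1}$ for $1 \leq p<q$, $b_{2q} \leq b'$, and $\sum_{p=1}^q m(b_{2p-1},b_{2p}) \leq m(b,b')$. For the second kind, $c \in L_B$ means \eqref{LB}.

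Twisting by $s_{ij} \mapsto -s_{ij}$ negates $c_0$ and transposes each $\lambda^j$, so it is enough to decide unitarity for $c_0 \geq 0$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Gri3}}] \label{unitary thm}
For $c_0>0$, the module $L_c(\lb)$ is unitary exactly when the following all hold:
\begin{enumerate}
\item[(a)] it is diagonalizable;
\item[(b)] whenever $c(b)-c(b')+\kappa>m(b,b')$, either $b \leq b'$ or there is a blocking sequence $B$ for $(b,b')$ with $c \in L_B$;
\item[(c)] whenever $c(b)-d_j>m(b,j)$, there is a blocking sequence $B$ for $(b,j)$ with $c \in L_B$.
\end{enumerate}
For $c_0=0$, it is unitary exactly when, for all $i,j$ with $\lambda^i \neq \emptyset$ and $d_i-d_j>m_{ij}$, there is an $\ell$ with $d_i-d_\ell=m_{i\ell}<m_{ij}$.
\end{theorem}

For $c_0>0$ this is Griffeth's statement. For $c_0=0$, the arXiv version of \cite{Gri3} requires $d_i-d_j \leq m_{ij}$ for all $j$ whenever $\lambda^i \neq \emptyset$. That agrees with our condition for $r \leq 2$, but is not necessary in general. For example, take $r=3$, $c_0=0$ and $(d_0,d_1,d_2)=(2,-3,1)$. The trivial representation of the group, with all $x_i$ and $y_i$ acting by zero, is then a unitary module, although $d_0-d_1=5>m_{01}$.

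\subsection{} For $r=1$, Theorem \ref{diag thm} goes back to Cherednik \cite{Che} and Suzuki \cite{Suz}, and Theorem \ref{unitary thm} to Etingof, Stoica and Griffeth \cite{EtSt}. The general theorems are applied in \cite{FGM} and \cite{Nor}, and the analogous problem for cyclotomic Hecke algebras is treated in \cite{BNS}. We do not repeat the closed forms for $r \leq 2$ that are deduced from them in \cite{Gri3}.

Most of our tools have earlier sources. The intertwiners are those of Cherednik and Knop-Sahi \cite{KnSa}, in the cyclotomic form of \cite{Gri1}. Their use to follow the signs of norms comes from the appendix to \cite{EtSt} and from \cite{Gri3}. Our normalization of the generators of $\ttt$ follows Webster \cite{Web}. The beads of Section \ref{alcoves} are a variant of his diagrams on a cylinder and of the periodic tableaux of Suzuki-Vazirani \cite{SuVa}, and the polyhedron is alcoved in the sense of Lam-Postnikov \cite{LaPo}. The requirement of two neighbouring letters between equal ones, and its connection with the braid relation, are familiar from Okounkov-Vershik \cite{OkVe} and Kleshchev-Ram \cite{KlRa}. Lemma \ref{insertion} is a form of the shuffle lemma (see \cite{Kle}), Lemma \ref{paths} is the standard duality between difference constraints and shortest paths, and the exclusion of poles in \ref{jack} follows Dunkl \cite{Dun}. Finally, the alcove in Lemma \ref{bad alcove} and the choice of the box $b''$ in \ref{necessity} are adapted from \cite{Gri3}. Our contribution is the multiplicity one argument at the boundary and the reduction of unitarity to shortest paths.

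\section{Definitions and background} \label{background}

\subsection{} Let $\zeta=e^{2\pi\sqrt{-1}/r}$. The group $W=G(r,1,n)$ is generated by the transpositions $s_{ij}$ and the diagonal matrices $\zeta_i$ that multiply the $i$th coordinate of $\CC^n$ by $\zeta$. With all sums over $l$ taken over $\ZZ/r\ZZ$, put
$$s_i=s_{i,i+1}, \quad e_{ij}=\frac{1}{r}\sum_l \zeta^{-lj}\zeta_i^l, \quad t_{ij}=\sum_l \zeta_i^l s_{ij}\zeta_i^{-l}, \quad \pi_i=\sum_l \zeta_i^l\zeta_{i+1}^{-l}.$$
The \emph{rational Cherednik algebra} $H_c$ is generated by $\CC W$ and two polynomial rings $\CC[x_1,\dots,x_n]$ and $\CC[y_1,\dots,y_n]$. Under conjugation by $W$ the $y_i$ transform as the standard basis of $\CC^n$ and the $x_i$ as the dual basis. The remaining relations are
\begin{align}
[y_i,x_i]&=1-c_0\sum_{j \neq i} t_{ij}-\sum_l (d_l-d_{l-1})e_{il}, \label{ii} \\
[y_i,x_j]&=c_0\sum_l \zeta^{-l}\zeta_i^l s_{ij}\zeta_i^{-l} \qquad (i \neq j). \label{ij}
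\end{align}

\subsection{} We use the following standard facts \cite{DuOp,GGOR,EtSt}. Let $S^{\lb}$ be the irreducible $W$-module indexed by $\lb$. Letting the $y_i$ act on it by zero and inducing gives the standard module $\Delta=\CC[x_1,\dots,x_n] \otimes S^{\lb}$, graded by polynomial degree. The invariant inner product on $S^{\lb}$ extends to a Hermitian \emph{contravariant form} on $\Delta$, for which $x_i$ is adjoint to $y_i$ and the $s_{ij}$ and $e_{ij}$ are self-adjoint. The quotient of $\Delta$ by the radical of this form is the graded irreducible module $L=L_c(\lb)$. It is \emph{unitary} if the induced non-degenerate form is positive definite. Below, $N$ denotes either $\Delta$ or $L$, and $N^h$ is its part of degree $h$.

\subsection{} Put
$$u_i=\sum_l d_l e_{il}-x_iy_i+c_0\sum_{j>i}t_{ij}.$$
By \eqref{ii}, $u_i=1+\sum_l d_{l-1}e_{il}-z_i$, where $z_i=y_ix_i+c_0\sum_{j<i}t_{ij}$. Dunkl and Opdam \cite{DuOp} proved that the $z_i$ and $\zeta_i$ generate a commutative algebra $\ttt$. It is also generated by the self-adjoint elements $u_i$ and $e_{ij}$, and it preserves degrees. So a unitary $L$ is \emph{diagonalizable}, meaning that it has a basis of $\ttt$-eigenvectors.

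The definition gives $s_iu_is_i=u_{i+1}+c_0t_{i,i+1}$, and
\begin{equation} \label{hecke}
u_is_i=s_iu_{i+1}+c_0\pi_i, \quad u_{i+1}s_i=s_iu_i-c_0\pi_i, \quad u_js_i=s_iu_j \ \ (j \neq i,i+1).
\end{equation}
The elements $\Phi=x_ns_{n-1}\cdots s_1=s_{n-1}\cdots s_1x_1$ and $\Psi=s_1\cdots s_{n-1}y_n$ are adjoint to each other, and
\begin{equation} \label{phipsi}
\Phi\Psi=x_ny_n=\sum_l d_le_{nl}-u_n, \qquad \Psi\Phi=y_1x_1=1+\sum_l d_{l-1}e_{1l}-u_1.
\end{equation}
Moreover, for $i<n$,
\begin{equation} \label{rotate}
\zeta_i\Phi=\Phi\zeta_{i+1}, \quad \zeta_n\Phi=\zeta^{-1}\Phi\zeta_1, \quad u_i\Phi=\Phi u_{i+1}, \quad u_n\Phi=\Phi(u_1-1).
\end{equation}
The first two identities are immediate, and the last follows from $(\Phi\Psi)\Phi=\Phi(\Psi\Phi)$. For the third, \eqref{ij} gives $x_i[y_i,x_n]=c_0t_{in}x_n$, so $u_ix_n=x_n(u_i-c_0t_{in})$; and $u_i-c_0t_{in}$ is the conjugate of $u_{i+1}$ by $s_{n-1}\cdots s_1$.

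\section{Weights and intertwiners}

\subsection{Weights} \label{young} A \emph{letter} is an element of $\RR \times \ZZ/r\ZZ$, and a \emph{weight} is a word $a=(a_1,\dots,a_n)$ in letters $a_i=(\alpha_i,j_i)$. We write $N[a]$ for the generalized eigenspace on which each $u_i$ has eigenvalue $\alpha_i$ and each $\zeta_i$ acts by $\zeta^{j_i}$. Distinct spaces $N[a]$ are orthogonal, because the $u_i$ and $e_{ij}$ are self-adjoint.

The sums $\sum_{j>i}t_{ij}$ are the Jucys-Murphy elements for the reversed order of the coordinates. Young's orthogonal form (see \cite[Section 3]{Gri2}) therefore gives an orthonormal eigenbasis of $N^0=S^{\lb}$, indexed by the order-reversing bijections $P:\lb \to \{1,\dots,n\}$. The weight of the vector indexed by $P$ has the letter $(c(b),\beta(b))$ in place $P(b)$.

Put $\delta=(1,1)$. For $1 \leq p \leq n$ define
$$\phi_p(a)=(a_2,\dots,a_p,\,a_1-\delta,\,a_{p+1},\dots,a_n),$$
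so that $a_1-\delta$ is in place $p$, and let $\phi=\phi_n$.

\begin{lemma} \label{insertion}
The module $N$ is the direct sum of the spaces $N[a]$, and $N[a]$ lies in degree $\sum_b c(b)-\sum_i\alpha_i$. For $h>0$,
$$\dim N^h[a] \leq \sum_{p=1}^n \dim N^{h-1}[\phi_p^{-1}(a)].$$
\end{lemma}
\begin{proof}
Let $F_p=\sum_{i \geq p}x_iN^{h-1}$, so that $F_1=N^h$ and $F_{n+1}=0$. The operator $s_p\cdots s_{n-1}\Phi$ maps $N^{h-1}$ onto $x_pN^{h-1}$. Move a generator $u_i$ or $\zeta_i$ past this operator using \eqref{hecke} and \eqref{rotate}. The correction terms have the form
$$\pm c_0\, s_p\cdots s_{q-1}\,\pi_q\, s_{q+1}\cdots s_{n-1}\Phi \qquad (p \leq q<n),$$
and such a term has image in $x_{q+1}N^{h-1} \subseteq F_{p+1}$. Hence each $F_p$ is $\ttt$-stable, and the induced surjection $N^{h-1} \to F_p/F_{p+1}$ changes generalized weights by $\phi_p$. The inequality follows. The first sentence follows by induction on the degree.
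\end{proof}

\subsection{Intertwiners} The symmetric group acts on weights by permuting places.

\begin{lemma} \label{intertwiner}
Suppose that $a'=s_ia \neq a$ or that $a'=\phi(a)$. There are mutually adjoint maps $\tau:N[a] \to N[a']$ and $\tau':N[a'] \to N[a]$ such that each of $\tau'\tau$ and $\tau\tau'$ acts as an element of $\ttt$ with sole eigenvalue
$$\rho=\begin{cases} 1 & \text{if $a'=s_ia$ and $j_i \neq j_{i+1}$,} \\ 1-\kappa^2/(\alpha_i-\alpha_{i+1})^2 & \text{if $a'=s_ia$ and $j_i=j_{i+1}$,} \\ d_j-\alpha & \text{if $a'=\phi(a)$ and $a'_n=(\alpha,j)$.} \end{cases}$$
In the first case both maps are $s_i$, in the second both are $s_i-\kappa(u_i-u_{i+1})^{-1}$, and in the third they are $\Phi$ and $\Psi$.
\end{lemma}
\begin{proof}
The element $\pi_i$ acts by $0$ in the first case and by $r$ in the second. In both cases \eqref{hecke} shows that the maps interchange $u_i,\zeta_i$ with $u_{i+1},\zeta_{i+1}$ and commute with the other generators. They are thus the components of $s_i$ between the orthogonal spaces $N[a]$ and $N[a']$, and so are adjoint. In the second case they anticommute with $g=\kappa(u_i-u_{i+1})^{-1}$, so $s_i^2=1$ shows that both composites are $1-g^2$. The third case follows from \eqref{phipsi}, \eqref{rotate}, and the relations for $\Psi$ obtained from \eqref{rotate} by the anti-involution defining the form.
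\end{proof}

\section{Combinatorics of alcoves} \label{alcoves}

In this section $c_0 \neq 0$.

\subsection{Beads} Adjoin a least element $o$ to the poset of boxes, and call the result $\Lambda$. A \emph{bead} is a pair $(v,m) \in \Lambda \times \ZZ$. Its \emph{level} is $m$, and changing the level is called \emph{translation}. We write $(v,m) \prec (w,m')$ if $m<m'$, or if $m=m'$ and $v<w$. For a box $b$, the bead $(b,m)$ carries the letter $(c(b),\beta(b))+m\delta$. The beads $(o,m)$ carry no letter.

A \emph{point} is a function $\theta:\Lambda \to \RR$ with $\theta(o)=0$. It places the bead $(v,m)$ at the position $\theta(v,m)=\theta(v)+m$ on the real line. Beads collide on the hyperplanes
$$\Pi(v,w,k)=\{\theta \mid \theta(v)-\theta(w)=k\} \qquad (v \neq w, \ k \in \ZZ),$$
and each hyperplane determines its colliding pair $\{(v,0),(w,k)\}$ up to translation. The components of the complement of these hyperplanes are the \emph{alcoves}.

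For $\theta$ in an alcove, number the $n$ beads in the interval $(0,1)$ from right to left. Let $Q(b)=\lfloor\theta(b)\rfloor$, and let $P(b)$ be the number given to $(b,-Q(b))$. This identifies the alcoves with the pairs $(P,Q)$ of a bijection $P:\lb \to \{1,\dots,n\}$ and a function $Q:\lb \to \ZZ$. The \emph{degree} of an alcove $A$ is $\sum_b Q(b)$. Its \emph{weight} lists the letters of the numbered beads:
\begin{equation} \label{wt}
\wt(A)_{P(b)}=(c(b)-Q(b),\,\beta(b)-Q(b)).
\end{equation}
Crossing a wall of $A$ either exchanges the beads numbered $i$ and $i+1$, or moves one bead across $0$ to the right or to the left. The weight changes by $s_i$, $\phi$ or $\phi^{-1}$ respectively.

\subsection{The polyhedron} Two distinct beads are \emph{twins} if they carry the same letter. Two beads are \emph{linked} if their letters differ by $(\pm\kappa,0)$, or if one is $(o,m)$ and the other has letter $(d_j,j)+m\delta$ for some $j$. Both relations are invariant under translation, and twins are never linked. We speak of \emph{twin hyperplanes} and \emph{link hyperplanes} according to the colliding pair.

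Within one level, twins are boxes on the same diagonal of a component. Linked pairs within one level are boxes on adjacent diagonals of a component, or $o$ and a box of content $0$. It follows that twins and linked beads are always comparable under $\prec$, and that $(v,m)$ and $(w,m)$ are linked whenever $w$ covers $v$ in $\Lambda$. Define
$$\Omega=\{\theta \mid \theta(\xi)<\theta(\eta) \text{ for all linked beads } \xi \prec \eta\}.$$
Up to translation there are finitely many inequalities, and they hold for every strictly increasing point $\theta:\Lambda \to [0,1)$. So $\Omega$ is a non-empty open convex set, and it is a component of the complement of the link hyperplanes.

The inequalities within one level say that $\theta$ is strictly increasing on $\Lambda$, that is, $(P,Q) \in \Gamma$. For $k>0$, those for $(b,0) \prec (o,k)$ and $(b,0) \prec (b',k)$ are conditions (i) and (ii) of \ref{notation}, and those for $(o,0) \prec (b,k)$ are redundant. Therefore \emph{$\Gamma_c$ is the set of alcoves in $\Omega$}.

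A \emph{boundary alcove} is an alcove outside $\Omega$ that is adjacent to one inside. Up to translation, it violates exactly one of the defining inequalities.

\subsection{Separators} A \emph{separator} of twins $\xi \prec \eta$ is a bead $\omega$ linked to them with $\xi \prec \omega \prec \eta$.

\begin{lemma} \label{separators}
\begin{enumerate}
\item[(a)] Let $0<m<k_c(b)$. Then $(b,0)$ is linked to a bead of level $m$ if and only if $c(b)-m=c(b')$ for an outside addable box $b'$ of $\lambda^{\beta(b)-m}$.
\item[(b)] Every pair of twins has a separator. If \eqref{D} holds, every pair has at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $j=\beta(b)-m$ and write $c(b)-m=d_j+\kappa t$. The beads in question come from the boxes of $\lambda^j$ of content $t \pm 1$, and from $o$ if $t=0$. As $m<k_c(b)$, no box of $\lambda^j$ has content $t$. If $\lambda^j \neq \emptyset$, its contents form an interval of integers containing $0$, and the outside addable boxes have the two contents adjacent to this interval. If $\lambda^j=\emptyset$, the only outside addable box has content $0$. The claim follows in both cases.

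(b) Translate the twins to $(b,0) \prec (b',k)$. If $k=0$, the boxes immediately below and immediately to the right of $b$ give two separators. If $k>0$, an element of $\Lambda$ covered by $b'$ gives a separator of level $k$. If $b$ is not removable, a box covering $b$ gives another, of level $0$. If $b$ is removable and \eqref{D} holds, then $l_c(b)<k_c(b) \leq k$, and (a) gives another, of level $l_c(b)$.
\end{proof}

Call an alcove, or a point $\theta$ in it, \emph{sorted} if $\theta(\xi)<\theta(\eta)$ for all twins $\xi \prec \eta$.

\begin{lemma} \label{sorted}
No twin hyperplane meets $\Omega$. The alcoves in $\Omega$ and the boundary alcoves are sorted, and distinct sorted alcoves have distinct weights.
\end{lemma}
\begin{proof}
If $\omega$ separates $\xi \prec \eta$, then $\theta(\xi)<\theta(\omega)<\theta(\eta)$ on $\Omega$. Crossing a link hyperplane does not change the order of any twins. This proves all but the last claim. By translation, the weight of an alcove determines the sequence of letters in each interval $(m,m+1)$. The beads with a given letter form a finite chain under $\prec$, and in a sorted alcove they occupy the places showing that letter in this order. So the weight determines the place of every bead.
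\end{proof}

\subsection{The boundary} The next two lemmas describe the boundary when \eqref{D} holds and when it fails.

\begin{lemma} \label{key}
Assume \eqref{D}, and let $A'$ be a boundary alcove. There is at most one $p$ such that $\wt(A')=\phi_p(\wt(A))$ for an alcove $A \subseteq \Omega$.
\end{lemma}
\begin{proof}
Take such a $p$ and $A$, and a point $\theta \in A$. Let $\xi_0$ be the rightmost bead of negative position; it is a translate of the bead numbered $1$. Slide it to the right, together with its translates, to a position $t \in (0,1)$ at which it receives the number $p$. The resulting point has weight $\phi_p(\wt(A))$.

Let $\xi_1 \prec \dots \prec \xi_q$ be the twins that $\xi_0$ has passed. Now rearrange $\xi_0,\dots,\xi_q$, with their translates, so that they occupy the positions $\theta(\xi_1),\dots,\theta(\xi_q),t$ in this order. This does not change the weight. The new point $\theta'$ is sorted. Indeed, twins in $(0,1)$, and hence twins in any one interval $(m,m+1)$, are in order by construction. Twins in different intervals are ordered as they were just after $\xi_0$ crossed $0$, hence as they were for $\theta$. By Lemma \ref{sorted}, $\theta' \in A'$.

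Suppose $q \geq 1$. By Lemma \ref{separators}, $\xi_0$ and $\xi_1$ have two separators, and $\theta$ places both in $[0,\theta(\xi_1))$. No bead in this interval has moved, whereas $\theta'(\xi_0)=\theta(\xi_1)$. So $\theta'$ violates two inequalities that are not translates of each other. This is impossible in a boundary alcove.

Thus $q=0$, and $\theta'$ arises from $\theta \in \Omega$ by increasing a single coordinate $\theta(b)$. If $\xi \prec \eta$ is the linked pair whose inequality fails on $A'$, then $\xi$ must be a translate of $(b,0)$. So $A'=(P',Q')$ determines $b$, and with it $p=P'(b)$.
\end{proof}

\begin{lemma} \label{bad alcove}
If \eqref{D} fails, then some alcove in $\Omega$ has three consecutive beads of which the outer two are twins and the middle one is linked to both.
\end{lemma}
\begin{proof}
Let $b$ be removable, with $k=k_c(b)$ finite and $k \leq l_c(b)$. Let $b'$ be the least box such that $(b',k)$ is a twin of $(b,0)$. It lies in the first row or column of its component. So the elements of $\Lambda$ up to $b'$ form a chain ending in $v<b'$, and $v$ is the only one of them that is linked to $b'$ within a level. The chain does not contain $b$, since $b$ is maximal and $b \neq b'$.

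Choose an injective increasing function $\theta:\Lambda \setminus \{b\} \to [0,1)$ with $\theta(o)=0$ that takes its smallest values on this chain. Put $\theta(b)=k+\theta(v)-\epsilon$ for small $\epsilon>0$. Then $\theta$ lies in an alcove, and $(b,0)$, $(v,k)$, $(b',k)$ are consecutive.

Since $\theta(b)$ is the largest coordinate, the only inequalities of $\Omega$ that need checking are $\theta(b)<\theta(w)+m$, for linked beads $(b,0) \prec (w,m)$ with $w \neq b$. Here $m \neq 0$ because $b$ is maximal, and then $m \geq k$ by Lemma \ref{separators}(a). If $m>k$ the inequality is clear. If $m=k$, then $(w,k)$ is linked to $(b',k)$, so $w=v$ or $w>b'$. Either way $\theta(w) \geq \theta(v)$, as required.
\end{proof}

\section{Diagonalizability}

We assume $c_0 \neq 0$ until \ref{zero}, and write $N[A]$ for $N[\wt(A)]$. By Lemma \ref{insertion} and \eqref{wt}, this space lies in the degree of $A$.

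\subsection{Weight spaces} Let $A$ and $A'$ be adjacent alcoves whose common wall is not a twin hyperplane. Lemma \ref{intertwiner} gives adjoint intertwiners between $N[A]$ and $N[A']$. Their constant $\rho$ depends only on the hyperplane:
\begin{equation} \label{rho}
\begin{aligned}
\rho(\Pi(b,o,k))&=k+d_{\beta(b)-k}-c(b), \\
\rho(\Pi(b,b',k))&=\begin{cases} 1-\dfrac{\kappa^2}{(c(b)-c(b')-k)^2} & \text{if $k \equiv \beta(b)-\beta(b') \pmod r$,} \\ 1 & \text{otherwise.} \end{cases}
\end{aligned}
\end{equation}
It is zero precisely for the link hyperplanes.

\begin{lemma} \label{lines}
Let $A$ be an alcove in $\Omega$.
\begin{enumerate}
\item[(a)] The spaces $\Delta[A]$ and $L[A]$ are one-dimensional.
\item[(b)] Let $A'$ be a boundary alcove adjacent to $A$. If $\ttt$ acts by scalars on $L[A']$, then the intertwiner $\tau:L[A] \to L[A']$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
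(a) The alcoves of degree $0$ in $\Omega$ index the basis of $N^0$ in \ref{young}, and their weights are distinct by Lemma \ref{sorted}. This proves the claim for them. Join one of them to $A$ by a generic segment in $\Omega$. The segment crosses no twin or link hyperplane, so all the intertwiners along it are invertible.

(b) Let $\tau'$ be the adjoint intertwiner. The hypothesis gives $\tau\tau'=\rho=0$. If $\tau \neq 0$, then $\tau$ is injective by (a), so $\tau'=0$. But the form is non-degenerate on $L[A']$, so $\tau'=0$ implies $\tau=0$.
\end{proof}

\subsection{Proof of the criterion in Theorem \ref{diag thm}} Assume \eqref{D}. Let $M^h$ be the direct sum of the lines $L[A]$ over the alcoves $A \subseteq \Omega$ of degree $h$. We show by induction that $M^h=L^h$. This holds for $h=0$, so let $h>0$ and suppose $M^{h-1}=L^{h-1}$.

By Lemmas \ref{insertion} and \ref{key}, $\dim L[A'] \leq 1$ for each boundary alcove $A'$ of degree $h$. By Lemma \ref{lines}(b), every intertwiner from an alcove in $\Omega$ to such an $A'$ is zero. Hence $M^h$ contains $\Phi M^{h-1}=x_nL^{h-1}$. It is also stable under each $s_i$, since on $L[A]$ the operator $s_i$ is an intertwiner plus a scalar. So $M^h$ contains $\sum_i x_iL^{h-1}=L^h$. We have proved that
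\begin{equation} \label{decomposition}
L=\bigoplus_{A \subseteq \Omega}L[A],
\end{equation}
and in particular that $L$ is diagonalizable.

Now suppose that $L$ is diagonalizable and \eqref{D} fails. Take the alcove $A$ of Lemma \ref{bad alcove}, with weight $a$, and let $0 \neq f \in L[A]$. By Lemma \ref{lines}(b), $f$ is killed by the intertwiners for the two walls at which the middle bead meets an outer one.

If the middle bead comes from a box, translate the three beads into $(0,1)$. Then $a_i=a_{i+2}=a_{i+1} \pm (\kappa,0)$ for some $i$, and we get $s_if=\pm f$ and $s_{i+1}f=\mp f$. This contradicts $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$. If the middle bead comes from $o$, then $n \geq 2$, $a_n=a_1-\delta$ and $\Phi f=\Psi f=0$. Thus $x_1f=y_nf=0$, whereas \eqref{ij} gives $[y_n,x_1]f=\kappa s_{1n}f \neq 0$. This is again a contradiction.

\subsection{Specht-valued Jack polynomials} \label{jack} To identify the lines in \eqref{decomposition}, we recall the definition of $f_{P,Q}$. By \cite[Theorem 5.1]{Gri2}, $\Delta$ has a homogeneous basis indexed by $\Gamma$ and independent of $c$, in which the $u_i$ and $\zeta_i$ are triangular with diagonal entries given by \eqref{wt}. Their matrix entries are polynomials in $c$. For generic $c$, the polynomial $f_{P,Q}$ is the eigenvector whose leading term is the basis vector indexed by $(P,Q)$.

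Let $A=(P,Q) \in \Gamma_c$. By Lemma \ref{lines}(a), at our parameter $\wt(A)$ occurs only once on the diagonal. Choose a linear combination of the $u_i$ and $\zeta_i$ that separates it from the other weights of the same degree. Solving the triangular system for the eigenvector of this operator requires division only by differences of diagonal entries that are non-zero at $c$. So $f_{P,Q}$ is defined at $c$ and spans $\Delta[A]$, which maps onto $L[A]$. The basis statement now follows from \eqref{decomposition}.

\subsection{The case $c_0=0$} \label{zero} Let $f$ belong to the orthonormal basis of \ref{young}, with $\zeta_if=\zeta^{j_i}f$. When $c_0=0$, the relations \eqref{ii} and \eqref{ij} give, for $\mu \in \ZZ_{\geq 0}^n$,
$$y_i\,x^\mu f=(\mu_i-d_{j_i}+d_{j_i-\mu_i})\,(x^\mu/x_i)f,$$
where the right side is zero if $\mu_i=0$. So the vectors $x^\mu f$ form an orthogonal $\ttt$-eigenbasis of $\Delta$, with
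\begin{equation} \label{zero norm}
\la x^\mu f,x^\mu f\ra=\prod_{i=1}^n\prod_{k=1}^{\mu_i}(k-d_{j_i}+d_{j_i-k}).
\end{equation}
In particular $L$ is diagonalizable. This completes the proof of Theorem \ref{diag thm}. \qed

\subsection{} The same proof gives Theorem \ref{diag thm} for complex parameters. One takes letters in $\CC \times \ZZ/r\ZZ$ and uses the symmetric bilinear contravariant form. This form comes from the linear anti-involution of $H_c$ that exchanges $x_i$ with $y_i$ and fixes $s_i$ and $\zeta_i$, and from the bilinear form on $S^{\lb}$ making Young's basis orthonormal. It is non-degenerate on $L$ and has all the adjointness properties used above.

\section{Proof of Theorem \ref{unitary thm}}

\subsection{The case $c_0=0$} The module $L$ is unitary if and only if all the products \eqref{zero norm} are non-negative. This means that for each $i$ with $\lambda^i \neq \emptyset$, every negative term of the sequence $(k-d_i+d_{i-k})_{k \geq 1}$ has a zero term somewhere before it. Increasing $k$ by $r$ increases the term by $r$, so it suffices to test the terms with $k=m_{ij} \leq r$. This is the stated condition. For the rest of the section $c_0>0$.

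\subsection{Blocking sequences as paths} Form a directed graph on $\Lambda$, with an arrow from $v$ to $w$ of length $m \geq 0$ whenever $(v,0) \prec (w,m)$ are linked. Thus $\Omega$ is defined by one inequality $\theta(v)-\theta(w)<m$ for each arrow. Let $\dist(v,w) \in \ZZ_{\geq 0} \cup \{\infty\}$ be the least total length of a path from $v$ to $w$. It is zero if and only if $v \leq w$.

\begin{lemma} \label{paths}
For $v \neq w$ and $k \geq 1$, the hyperplane $\Pi(v,w,k)$ misses $\Omega$ if and only if $\dist(v,w) \leq k$.
\end{lemma}
\begin{proof}
Adding the inequalities along a path of length at most $k$ gives $\theta(v)-\theta(w)<k$ on $\Omega$. Conversely, suppose $\dist(v,w)>k$, and put $g(z)=\min(\dist(z,w),k+1)$ for $z \in \Lambda$. The points $0$ and $g-g(o)$ satisfy the weak forms of all the inequalities, so they lie in the closure of the non-empty set $\Omega$. The function $\theta(v)-\theta(w)$ takes the values $0$ and $k+1$ at these points. By convexity it takes the value $k$ on $\Omega$.
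\end{proof}

Consider the arrows of length $m$ with $1 \leq m \leq r$. There is one from a box $b_1$ to a box $b_2$ exactly when $m=m(b_1,b_2)=c(b_1)-c(b_2) \pm \kappa$. There is one from $b_1$ to $o$ exactly when $m=m(b_1,\ell)=c(b_1)-d_\ell$ for some $\ell$. These are the equations defining $L_B$. So a blocking sequence $B$ for $(b,j)$ with $c \in L_B$ lists the arrows of positive length in a path of length at most $m(b,j)$ from $b$ to its first visit to $o$. In the same way, a sequence of the second kind for $(b,b')$ with $c \in L_B$ records a path from $b$ to $b'$ that avoids $o$ and has positive length at most $m(b,b')$. The paths from $b$ to $b'$ through $o$ correspond to the first kind, because $\dist(o,b')=0$. Conditions (b) and (c) of the theorem therefore read:
\begin{enumerate}
\item[(b$'$)] if $c(b)-c(b')+\kappa>m(b,b')$, then $\dist(b,b') \leq m(b,b')$;
\item[(c$'$)] if $c(b)-d_j>m(b,j)$, then $\dist(b,o) \leq m(b,j)$.
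\end{enumerate}

\subsection{Signs} Unitary modules are diagonalizable, so we may assume (a). Then \eqref{decomposition} is an orthogonal sum of lines, and the form is positive on those of degree $0$. For adjacent alcoves in $\Omega$, the intertwiner is invertible and satisfies $\la \tau f,\tau f\ra=\rho\la f,f\ra$. Any two alcoves in $\Omega$ are joined by such steps, and every hyperplane meeting $\Omega$ is crossed by some step. Hence
\begin{equation} \label{criterion}
\text{$L$ is unitary if and only if no hyperplane with $\rho<0$ meets $\Omega$.}
\end{equation}

\subsection{Sufficiency} Assume (b$'$) and (c$'$), and consider a hyperplane with $\rho<0$.

Suppose it is $\Pi(b,o,k)$. If $k \leq 0$ it misses $\Omega$, where $\theta(b)>0$. If $k \geq 1$, put $j=\beta(b)-k$. By \eqref{rho} we have $c(b)-d_j>k \geq m(b,j)$. So $\dist(b,o) \leq k$ by (c$'$), and the hyperplane misses $\Omega$ by Lemma \ref{paths}.

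Suppose it is $\Pi(b,b',k)$, where we may take $k \geq 0$ by exchanging $b$ and $b'$. Then $k \equiv \beta(b)-\beta(b')$ and $0<|c(b)-c(b')-k|<\kappa$. We cannot have $k=0$, since within a component $c(b)-c(b') \in \kappa\ZZ$. Thus $c(b)-c(b')+\kappa>k \geq m(b,b')$. So $\dist(b,b') \leq k$ by (b$'$), and again the hyperplane misses $\Omega$. By \eqref{criterion}, $L$ is unitary.

\subsection{Necessity} \label{necessity} Assume that $L$ is unitary. Then $\Omega$ meets no twin hyperplane and no hyperplane with $\rho \leq 0$. Fix a box $b$ and a residue $j$, put $m=m(b,j)$, and write $c(b)-m=d_j+\kappa t$.

If $t \geq 0$, then $\rho(\Pi(b,o,m))=-\kappa t \leq 0$, so $\dist(b,o) \leq m$ by Lemma \ref{paths}. In particular (c$'$) holds.

Now let $b' \in \lambda^j$ satisfy the hypothesis of (b$'$), which says that $\ct(b')<t+1$. If $t \geq 0$, then $\dist(b,b') \leq \dist(b,o) \leq m$. If $t<0$, then $\ct(b') \leq \lceil t\rceil \leq 0$, so a saturated chain from the upper left corner of $\lambda^j$ to $b'$ contains a box $b''$ of content $\lceil t\rceil$. This box satisfies $|c(b)-c(b'')-m|<\kappa$. Unless $b''=b$, it follows that $\Pi(b,b'',m)$ is a twin hyperplane or has $\rho<0$, and so misses $\Omega$. In either case $\dist(b,b') \leq \dist(b,b'') \leq m$. This proves (b$'$), and with it the theorem. \qed

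\begin{thebibliography}{GGOR}

\bibitem[BNS]{BNS} C. Bowman, E. Norton and J. Simental, \emph{Unitary representations of cyclotomic Hecke algebras at roots of unity: combinatorial classification and BGG resolutions}, arXiv:2107.01190.

\bibitem[Che]{Che} I. Cherednik, \emph{Double affine Hecke algebras and difference Fourier transforms}, Invent. Math. 152 (2003), 213--303.

\bibitem[Dun]{Dun} C. F. Dunkl, \emph{Singular nonsymmetric Jack polynomials for some rectangular tableaux}, arXiv:2003.01646.

\bibitem[DuOp]{DuOp} C. F. Dunkl and E. M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003), 70--108.

\bibitem[EtSt]{EtSt} P. Etingof and E. Stoica, with an appendix by S. Griffeth, \emph{Unitary representations of rational Cherednik algebras}, Represent. Theory 13 (2009), 349--370.

\bibitem[FGM]{FGM} S. Fishel, S. Griffeth and E. Manosalva, \emph{Unitary representations of the Cherednik algebra: $V^*$-homology}, arXiv:2008.04412.

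\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\OO$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem[Gri1]{Gri1} S. Griffeth, \emph{Towards a combinatorial representation theory for the rational Cherednik algebra of type $G(r,p,n)$}, Proc. Edinb. Math. Soc. 53 (2010), 419--445.

\bibitem[Gri2]{Gri2} S. Griffeth, \emph{Orthogonal functions generalizing Jack polynomials}, Trans. Amer. Math. Soc. 362 (2010), 6131--6157.

\bibitem[Gri3]{Gri3} S. Griffeth, \emph{Unitary representations of cyclotomic rational Cherednik algebras}, J. Algebra 512 (2018), 310--356; arXiv:1106.5094.

\bibitem[Kle]{Kle} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[KlRa]{KlRa} A. Kleshchev and A. Ram, \emph{Homogeneous representations of Khovanov-Lauda algebras}, arXiv:0809.0557.

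\bibitem[KnSa]{KnSa} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.

\bibitem[LaPo]{LaPo} T. Lam and A. Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. 38 (2007), 453--478.

\bibitem[Nor]{Nor} E. Norton, \emph{Unitary representations of type B rational Cherednik algebras and crystal combinatorics}, arXiv:2008.05464.

\bibitem[OkVe]{OkVe} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996), 581--605.

\bibitem[Suz]{Suz} T. Suzuki, \emph{Cylindrical combinatorics and representations of Cherednik algebras of type A}, arXiv:math/0610029.

\bibitem[SuVa]{SuVa} T. Suzuki and M. Vazirani, \emph{Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type A}, arXiv:math/0406617.

\bibitem[Web]{Web} B. Webster, \emph{Representation theory of the cyclotomic Cherednik algebra via the Dunkl-Opdam subalgebra}, arXiv:1609.05494.

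\end{thebibliography}

\end{document}
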